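\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Haus}[1]{\mathscr{H}^{#1}}
\newcommand{\Leb}[1]{\mathscr{L}^{#1}}
\newcommand{\DM}{\mathcal{DM}}
\newcommand{\di}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\newcommand{\dvNL}{\dv^\alpha_{\mathrm{NL}}}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}

\begin{document}

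\title[Fractional divergence-measure fields via one decay estimate]
{Fractional divergence-measure fields: absolute continuity and Leibniz rule
via one decay estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Given $\alpha\in(0,1)$ and conjugate exponents $p,q\in[1,+\infty]$, we give
short proofs of the two main theorems of Comi and Stefani on $L^p$ vector
fields with fractional $\alpha$-divergence-measure: the absolute continuity
theorem and the Leibniz rule. Both follow from one estimate, obtained by
testing the field against a smooth radial cut-off function. The argument also
yields the optimal Hausdorff dimension $n-\alpha q$, and the Leibniz rule for
every bounded function in $B^\alpha_{q,1}(\R^n)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The classical framework}

An $L^p$ vector field $F$ on $\R^n$ is a \emph{divergence-measure field} if its
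distributional divergence is a finite measure. The calculus of these fields,
developed by Anzellotti~\cite{A} and by Chen and Frid~\cite{CF}, rests on two
facts. First, $\dv F$ does not charge small sets. Precisely, let $q$ be the
exponent conjugate to~$p$. Then $|\dv F|$ vanishes on sets of $\sigma$-finite
$\Haus{n-q}$ measure if $\frac n{n-1}\le p<+\infty$, and
$|\dv F|\ll\Haus{n-1}$ if $p=+\infty$, see \v{S}ilhav\'y~\cite[Th.~3.2]{Si}.
Second, the product of $F$ with a bounded $W^{1,q}$ function is again a
divergence-measure field, and obeys a Leibniz rule.

\subsection{Fractional divergence-measure fields}

Comi and Stefani~\cite{CS} proved fractional versions of both facts, building
on~\cite{CS19,CSS,CS22}. This note offers a simpler route to their results.

Throughout, $n\ge2$ as in~\cite{CS}, $\alpha\in(0,1)$, and
$p,q\in[1,+\infty]$ satisfy $\frac1p+\frac1q=1$. Consider the odd kernel
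\[
\kappa(h)=\mu_{n,\alpha}\,\frac{h}{|h|^{n+\alpha+1}},
\qquad
\mu_{n,\alpha}=2^\alpha\pi^{-\frac n2}\,
\frac{\Gamma\left(\frac{n+\alpha+1}2\right)}{\Gamma\left(\frac{1-\alpha}2\right)}.
\]
The \emph{fractional gradient} and the \emph{non-local fractional divergence}
are
\begin{align*}
\nabla^\alpha g(x)&=\int_{\R^n}(g(y)-g(x))\,\kappa(y-x)\di y,\\
\dvNL(g,F)(x)&=\int_{\R^n}(g(y)-g(x))\,(F(y)-F(x))\cdot\kappa(y-x)\di y.
\end{align*}

\begin{definition}[The space $\DM^{\alpha,p}$]
The space $\DM^{\alpha,p}(\R^n)$ consists of those $F\in L^p(\R^n;\R^n)$ for
which some finite signed Radon measure $\dv^\alpha F$ satisfies
\begin{equation}\label{eq:def}
\int_{\R^n}F\cdot\nabla^\alpha\xi\di x=-\int_{\R^n}\xi\di\dv^\alpha F
\quad\text{for all }\xi\in C^\infty_c(\R^n).
\end{equation}
\end{definition}

By the Riesz Representation Theorem, this is equivalent
to~\cite[Def.~1.4]{CS}. We quote~\cite{CS} according to its arXiv version.

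\subsection{Main results}

The first statement contains~\cite[Th.~1.7]{CS}, see
Remark~\ref{rem:compare}.

\begin{theorem}[Absolute continuity]\label{res:abs}
The following hold.
\begin{enumerate}[label=(\roman*),itemsep=1ex,topsep=1ex,leftmargin=6ex]
\item If $p\in\left[1,\frac n{n-\alpha}\right)$, then there is
$F\in\DM^{\alpha,p}(\R^n)$ with $\dv^\alpha F=\delta_0-\delta_{\mathrm e_1}$.
In particular, $|\dv^\alpha F|\not\ll\Haus{s}$ for every $s>0$.

\item If $p\in\left[\frac n{n-\alpha},+\infty\right)$ and
$F\in\DM^{\alpha,p}(\R^n)$, then $|\dv^\alpha F|$ vanishes on every Borel set
of $\sigma$-finite $\Haus{n-\alpha q}$ measure.

\item If $F\in\DM^{\alpha,\infty}(\R^n)$, then
$|\dv^\alpha F|\le C_{n,\alpha}\|F\|_{L^\infty}\Haus{n-\alpha}$.
\end{enumerate}
\end{theorem}

The examples in~\cite[Sec.~3.2]{CS} show that the dimension $n-\alpha q$ cannot
be increased. Thus the optimal dimension has no transition at
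$p=\frac n{1-\alpha}$.

The second statement contains~\cite[Th.~1.8]{CS}, with one misprinted constant
corrected, see Remark~\ref{rem:constant}. The Besov space $B^\alpha_{q,1}$ and
the precise representative $g^\star$ are recalled in
Section~\ref{subsec:notation}.

\begin{theorem}[Leibniz rule]\label{res:leibniz}
Let $F\in\DM^{\alpha,p}(\R^n)$ and $g\in B^\alpha_{q,1}(\R^n)$. If
$p>\frac n{n-\alpha}$, assume also that $g\in L^\infty(\R^n)$. Then
$|\dv^\alpha F|$-a.e.\ point is a Lebesgue point of~$g$, the field $gF$ belongs
to $\DM^{\alpha,r}(\R^n)$ for every $r\in[1,p]$, and
\begin{equation}\label{eq:leibniz}
\dv^\alpha(gF)=g^\star\dv^\alpha F
+\big(F\cdot\nabla^\alpha g+\dvNL(g,F)\big)\,\Leb{n}.
\end{equation}
Moreover,
\begin{gather}
\|\dvNL(g,F)\|_{L^1}\le2\mu_{n,\alpha}\,[g]_{B^\alpha_{q,1}}\|F\|_{L^p},
\label{eq:NL}\\
\dv^\alpha(gF)(\R^n)=\int_{\R^n}\dvNL(g,F)\di x=0,
\label{eq:zero}\\
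\int_{\R^n}F\cdot\nabla^\alpha g\di x=-\int_{\R^n}g^\star\di\dv^\alpha F.
\label{eq:ibp}
\end{gather}
\end{theorem}

We also recover~\cite[Cor.~1.9]{CS}. Given
$\chi_E\in W^{\alpha,1}(\R^n)=B^\alpha_{1,1}(\R^n)$, let $E^1$ be the set of
points where $E$ has density~$1$. Following~\cite[Def.~4.7]{CS19}, let
$\mathscr F^\alpha E$ be the set of points $x$ where the quotient
$\int_{B_r(x)}\nabla^\alpha\chi_E\di y\big/\int_{B_r(x)}|\nabla^\alpha\chi_E|\di y$
is defined for all $r>0$ and tends to a unit vector $\nu^\alpha_E(x)$ as
$r\to0^+$.

\begin{corollary}[Gauss--Green formula]
Every $F\in\DM^{\alpha,\infty}(\R^n)$ and every set $E$ with
$\chi_E\in W^{\alpha,1}(\R^n)$ satisfy
\[
\dv^\alpha F(E^1)
=-\int_{\mathscr F^\alpha E}F\cdot\nu^\alpha_E\,|\nabla^\alpha\chi_E|\di x.
\]
\end{corollary}

This is~\eqref{eq:ibp} for $g=\chi_E$. Indeed, $\chi_E^\star=\chi_{E^1}$ at all
Lebesgue points of $\chi_E$, while
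$\nabla^\alpha\chi_E=\chi_{\mathscr F^\alpha E}\,\nu^\alpha_E\,|\nabla^\alpha\chi_E|$
holds $\Leb{n}$-a.e.\ by Lebesgue's Differentiation Theorem.

\begin{remark}[Comparison with the original statements]\label{rem:compare}
Let $p\ge\frac n{n-\alpha}$, so that $d=n-\alpha q\ge0$, and set
\[
s_1=n-\frac p{p-1+(1-\alpha)\frac pn}=\frac{n}{n+(1-\alpha)q}\,d,
\qquad
s_2=n-\alpha-\frac np=\frac dq.
\]
In this range, \cite[Th.~1.7]{CS} asserts that $|\dv^\alpha F|$ vanishes on
sets of $\sigma$-finite $\Haus{s_1}$ measure if $p<\frac n{1-\alpha}$, and on
$\Haus{s_2}$-negligible sets if $p\ge\frac n{1-\alpha}$. Both assertions follow
from Theorem~\ref{res:abs}, because $s_1,s_2\le d$.

For $\frac n{n-\alpha}\le p<+\infty$, \cite[Th.~1.8]{CS} requires
$g\in L^\infty\cap B^\gamma_{q,1}$ with $\gamma>\frac{n-s_1}q$ or
$\gamma>\frac{n-s_2}q$, according to the same two cases. In either case
$\gamma>\frac{n-d}q=\alpha$, and so $B^\gamma_{q,1}\subset B^\alpha_{q,1}$, as
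one sees by splitting the integral~\eqref{eq:besov} at $|h|=1$. For all other
$p$, the hypotheses in~\cite{CS} are those of Theorem~\ref{res:leibniz}.
\end{remark}

\begin{remark}[On the constant in~\eqref{eq:NL}]\label{rem:constant}
In the statement of~\cite[Th.~1.8]{CS}, inequality~\eqref{eq:NL} is printed
without the factor~$2$. The factor does appear in the proof given there, and
Example~\ref{exa:constant} shows that the inequality is false without it.
\end{remark}

Let us compare the methods. In~\cite{CS}, absolute continuity is obtained by
two separate arguments. For $p<\frac n{1-\alpha}$, the
Hardy--Littlewood--Sobolev inequality reduces it to \v{S}ilhav\'y's theorem.
For larger $p$, it comes from a fractional integration-by-parts formula on
balls. The Leibniz rule is proved first for continuous~$g$, and then extended
in four cases by means of an embedding theorem, the capacitary results
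of~\cite{CSS}, and the fine properties of $W^{\alpha,1}$ functions
from~\cite{PS}.

We use none of these tools. We test~\eqref{eq:def} with a cut-off function at
scale~$r$ and, instead of bounding the outcome by $\|F\|_{L^p}$, we keep it as
an average of $|F|$ at that scale (Lemma~\ref{res:decay}). Summing this
estimate over disjoint balls gives absolute continuity. Summing it over dyadic
scales gives Lebesgue points directly with respect to $|\dv^\alpha F|$, with no
reference to Hausdorff measures. The Leibniz rule then follows from one
mollification and Fubini's Theorem.

Several ingredients are borrowed. The differentiation of measures is used to
handle the sign of $\dv^\alpha F$ in~\cite[Th.~2.8]{CS}. Its combination with
radially decreasing test functions, as well as the use of H\"older's inequality
over disjoint balls, is found in the work of Stolyarov and
Wojciechowski~\cite{SW} on gradient measures, see also~\cite{D}. The
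telescoping of averages in Lemma~\ref{res:lebesgue} is classical. The Besov
bounds and the duality for the non-local terms, which we reprove, come
from~\cite[Sec.~2]{CS22}. Finally, $n-\alpha q$ is the dimension suggested by
the comparison between Bessel capacities and Hausdorff
measures~\cite[Sec.~5.1]{AH}, although we need no potential theory.

\subsection{Organization of the paper}

The decay estimate is proved in Section~\ref{subsec:decay}. From it we deduce
points (ii) and~(iii) of Theorem~\ref{res:abs} in Section~\ref{subsec:abs} and,
independently, Theorem~\ref{res:leibniz} in Section~\ref{subsec:leibniz}.
Section~\ref{sec:examples} contains the examples for point~(i) of
Theorem~\ref{res:abs} and for Remark~\ref{rem:constant}.

\section{Proofs of the main results}

\subsection{General notation}\label{subsec:notation}

The letter $C$ denotes constants depending only on $n$, $\alpha$ and~$p$. Balls
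are open, $B_r=B_r(0)$ and $\omega_n=|B_1|$. We let $(\rho_\eps)_{\eps>0}$ be
standard non-negative radial mollifiers, with $\rho_\eps$ supported
in~$B_\eps$.

\subsubsection*{Lebesgue points}

We write $(g)_{x,r}$ for the mean of $g$ over $B_r(x)$. The \emph{precise
representative} is $g^\star(x)=\lim_{r\to0^+}(g)_{x,r}$ where this limit exists
in~$\R$, and $g^\star(x)=0$ elsewhere. We call $x$ a \emph{Lebesgue point}
of~$g$ if $r^{-n}\int_{B_r(x)}|g-g^\star(x)|\di y\to0$ as $r\to0^+$.

\subsubsection*{Besov spaces}

Let $\Delta_hg=g(\cdot+h)-g$. A function $g\in L^q(\R^n)$ lies in
$B^\alpha_{q,1}(\R^n)$ if
\begin{equation}\label{eq:besov}
[g]_{B^\alpha_{q,1}}
=\int_{\R^n}\frac{\|\Delta_hg\|_{L^q}}{|h|^{n+\alpha}}\di h<+\infty.
\end{equation}
In this case $x\mapsto\int_{\R^n}|\Delta_hg(x)|\,|\kappa(h)|\di h$ is in
$L^q(\R^n)$ by Minkowski's inequality. Hence the integral defining
$\nabla^\alpha g$ converges absolutely a.e., and
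$\nabla^\alpha g\in L^q(\R^n;\R^n)$.

\subsubsection*{Three textbook facts}

We set
\[
P(z)=(1+|z|)^{-n-\alpha},\qquad P_r(z)=r^{-n}P(z/r),\qquad
MF=\sup_{r>0}P_r*|F|.
\]
Apart from basic integration theory, we only use the following results.
\begin{enumerate}[label=(\alph*),itemsep=1ex,topsep=1ex,leftmargin=6ex]
\item \emph{Differentiation of measures} \cite[Th.~2.22]{AFP}. Let
$\lambda=\sigma|\lambda|$ be a finite signed Radon measure, with
$\sigma\colon\R^n\to\{-1,1\}$ Borel. Then
$\lambda(B_t(x))/|\lambda|(B_t(x))\to\sigma(x)$ as $t\to0^+$ for
$|\lambda|$-a.e.~$x$.

\item \emph{Covering lemma} \cite[Th.~1.2]{H}. A family of balls in $\R^n$ with
bounded radii has an at most countable disjoint subfamily $\{B_{r_i}(x_i)\}$
such that the balls $B_{5r_i}(x_i)$ cover the union of the whole family.

\item \emph{Maximal theorem} \cite[Ch.~I, Th.~1 and Ch.~III, Th.~2]{St}. Since
$P$ is integrable and radially decreasing, $\|MF\|_{L^p}\le C\|F\|_{L^p}$ for
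$p\in(1,+\infty]$.
\end{enumerate}

\subsection{The decay estimate}\label{subsec:decay}

Fix a radial, radially non-increasing function $\phi\in C_c^\infty(B_2)$ with
$\phi=1$ on $B_1$, and let $\phi_{x,r}(z)=\phi\left(\frac{z-x}r\right)$. The
field $\nabla^\alpha\phi$ is bounded, and for $|z|\ge4$ it equals
$\int_{B_2}\phi(y)\kappa(y-z)\di y$. Hence $|\nabla^\alpha\phi|\le CP$ and, by
scaling,
\begin{equation}\label{eq:bump}
|\nabla^\alpha\phi_{x,r}(z)|\le Cr^{-\alpha}P\left(\frac{z-x}r\right).
\end{equation}

\begin{lemma}[Decay estimate]\label{res:decay}
Let $F\in\DM^{\alpha,p}(\R^n)$ and $\lambda=\dv^\alpha F$. There are Borel sets
$E_k$, $k\ge1$, whose union has full $|\lambda|$ measure, such that
\begin{equation}\label{eq:decay}
|\lambda|(E_k\cap B_r(y))\le Cr^{n-\alpha}\,(P_r*|F|)(y)
\quad\text{for all $y\in\R^n$ and $0<r\le\tfrac1k$}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\lambda=\sigma|\lambda|$ as in~(a) and define
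\[
E_k=\left\{x\in\R^n:\ |\lambda|(B_t(x))\le2\sigma(x)\,\lambda(B_t(x))
\text{ for all }t\in\left(0,\tfrac4k\right)\right\}.
\]
By left continuity it is enough to consider rational $t$, so $E_k$ is Borel.
By~(a), $|\lambda|$-a.e.\ point lies in some~$E_k$.

We may assume that there is a point $x\in E_k\cap B_r(y)$. The function
$\psi=\phi_{x,2r}$ equals~$1$ on $B_r(y)$. For $s\in(0,1)$, the set
$\{\psi>s\}$ is a ball with center $x$ and radius less than $\frac4k$, so that
$|\lambda|(\{\psi>s\})\le2\sigma(x)\lambda(\{\psi>s\})$. Integrating in~$s$,
and then using~\eqref{eq:def} and~\eqref{eq:bump}, we get
\[
|\lambda|(B_r(y))\le\int_{\R^n}\psi\di|\lambda|
\le2\sigma(x)\int_{\R^n}\psi\di\lambda
\le Cr^{-\alpha}\int_{\R^n}|F(z)|\,P\left(\frac{z-x}{2r}\right)\di z.
\]
Since $|x-y|<r$, we have $1+\frac{|z-y|}r\le2\big(1+\frac{|z-x|}{2r}\big)$.
Therefore $P\left(\frac{z-x}{2r}\right)\le2^{n+\alpha}r^nP_r(y-z)$,
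and~\eqref{eq:decay} follows.
\end{proof}

\subsection{Proof of points (ii) and (iii) of
\texorpdfstring{Theorem~\ref{res:abs}}{Theorem 1.2}}\label{subsec:abs}

Here $p>1$ and $d=n-\alpha q\ge0$. Let $\lambda$ and $E_k$ be as in
Lemma~\ref{res:decay}. By countable additivity, it suffices to estimate
$|\lambda|(S)$ for a Borel set $S\subset E_k$ with $\Haus{d}(S)<+\infty$.

Let $0<\delta<\frac1{6k}$. By the definition of $\Haus{d}$ and by~(b), there
are disjoint balls $B^i=B_{r_i}(x_i)$ such that
\[
r_i<\delta,\qquad S\subset\bigcup_iB_{5r_i}(x_i),\qquad
\sum_ir_i^d\le C\Haus{d}(S)+\delta.
\]
For every $y\in B^i$ we have $B_{5r_i}(x_i)\subset B_{6r_i}(y)$,
so~\eqref{eq:decay} gives
\[
|\lambda|(S\cap B_{5r_i}(x_i))\le Cr_i^{n-\alpha}MF(y).
\]
We average over $y\in B^i$, sum over $i$ and apply H\"older's inequality.
Setting $U_\delta=\bigcup_iB^i$ and recalling that the balls are disjoint, we
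find
\[
|\lambda|(S)\le C\int_{U_\delta}MF\,\sum_ir_i^{-\alpha}\chi_{B^i}\di y
\le C\,\|MF\|_{L^p(U_\delta)}\Big(\sum_ir_i^d\Big)^{\frac1q}.
\]
Now let $\delta\to0^+$. If $p=+\infty$, then $q=1$ and we obtain
$|\lambda|(S)\le C\|F\|_{L^\infty}\Haus{n-\alpha}(S)$, which is~(iii). If
$p<+\infty$, then $MF\in L^p(\R^n)$ by~(c), while
$|U_\delta|\le\omega_n\delta^{\alpha q}\sum_ir_i^d\to0$. Thus
$\|MF\|_{L^p(U_\delta)}\to0$ and $|\lambda|(S)=0$, which is~(ii).\qed

\subsection{Proof of
\texorpdfstring{Theorem~\ref{res:leibniz}}{Theorem 1.3}}\label{subsec:leibniz}

We first show that the $L^p$ form of~\eqref{eq:decay} forces the existence of
Lebesgue points.

\begin{lemma}[Lebesgue points]\label{res:lebesgue}
Let $A,R>0$ and let $\nu\ge0$ be a finite Radon measure such that
\begin{equation}\label{eq:growth}
\big\|\,y\mapsto\nu(B_r(y))\,\big\|_{L^p}\le Ar^{n-\alpha}
\quad\text{for all }r\in(0,R].
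\end{equation}
If $g\in B^\alpha_{q,1}(\R^n)$, then $\nu$-a.e.\ point is a Lebesgue point
of~$g$, and
\begin{equation}\label{eq:trace}
\int_{\R^n}|g^\star(x)-(g)_{x,R}|\di\nu(x)\le CA\,[g]_{B^\alpha_{q,1}}.
\end{equation}
\end{lemma}

\begin{proof}
The mean oscillation of $g$ satisfies
\[
\Omega_r(x):=r^{-n}\int_{B_r(x)}|g(y)-(g)_{x,r}|\di y
\le Cr^{-2n}\int_{B_{2r}}\int_{B_r(x)}|\Delta_hg(y)|\di y\di h.
\]
For $r\le R$, Tonelli's Theorem, H\"older's inequality and~\eqref{eq:growth}
give
\begin{align*}
\int_{\R^n}\Omega_r\di\nu
&\le Cr^{-2n}\int_{B_{2r}}\int_{\R^n}|\Delta_hg(y)|\,\nu(B_r(y))\di y\di h\\
&\le CA\,r^{-n-\alpha}\int_{B_{2r}}\|\Delta_hg\|_{L^q}\di h.
\end{align*}
Let $r_j=2^{-j}R$ for $j\ge0$. The sum of $r_j^{-n-\alpha}$ over all $j$ with
$2r_j>|h|$ is at most $C|h|^{-n-\alpha}$. Hence
\begin{equation}\label{eq:sum}
\int_{\R^n}\sum_{j\ge0}\Omega_{r_j}\di\nu\le CA\,[g]_{B^\alpha_{q,1}}.
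\end{equation}
In particular, $\sum_j\Omega_{r_j}(x)<+\infty$ for $\nu$-a.e.~$x$. Fix such a
point. Since $|(g)_{x,r_{j+1}}-(g)_{x,r_j}|\le C\Omega_{r_j}(x)$, the means
$(g)_{x,r_j}$ converge to some $m\in\R$, and
$|m-(g)_{x,R}|\le C\sum_j\Omega_{r_j}(x)$. For $r_{j+1}<r\le r_j$ we have
\[
r^{-n}\int_{B_r(x)}|g-m|\di y\le C\big(\Omega_{r_j}(x)+|(g)_{x,r_j}-m|\big),
\]
which tends to $0$ as $j\to+\infty$. So $x$ is a Lebesgue point with
$g^\star(x)=m$, and~\eqref{eq:trace} follows from~\eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{res:leibniz}]
Let $\lambda$ and $E_k$ be as in Lemma~\ref{res:decay}. By~\eqref{eq:decay} and
Young's inequality, the restriction of $|\lambda|$ to $E_k$
satisfies~\eqref{eq:growth} with $R=\frac1k$. Hence $|\lambda|$-a.e.\ point is
a Lebesgue point of~$g$.

If $p\le\frac n{n-\alpha}$, every Dirac mass satisfies~\eqref{eq:growth} with
$R=1$ and $A=\omega_n^{1/p}$, so~\eqref{eq:trace} gives
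$|g^\star|\le C(\|g\|_{L^q}+[g]_{B^\alpha_{q,1}})$ everywhere. Thus $g$ is
bounded in all cases. Consequently $gF\in L^1\cap L^p\subset L^r$ for every
$r\in[1,p]$. We conclude in three steps.

\smallskip

\textit{Step~1: testing with $g\xi$}.
Let $\xi\in C_c^\infty(\R^n)$ and $u=g\xi$. We have
$u\in B^\alpha_{q,1}(\R^n)$, because
\[
\|\Delta_hu\|_{L^q}\le\|\xi\|_{L^\infty}\|\Delta_hg\|_{L^q}
+\|g\|_{L^q}\|\Delta_h\xi\|_{L^\infty}.
\]
The functions $u_\eps=\rho_\eps*u\in C_c^\infty(\R^n)$ are uniformly bounded.
They converge to $g^\star\xi$ at each Lebesgue point of $g$, hence
$|\lambda|$-a.e. By Fubini's Theorem,
$\nabla^\alpha u_\eps=\rho_\eps*\nabla^\alpha u$, which converges to
$\nabla^\alpha u$ in $L^q$ (weakly$^*$ if $q=+\infty$).
Testing~\eqref{eq:def} with $u_\eps$ and letting $\eps\to0^+$, we get
\begin{equation}\label{eq:test}
\int_{\R^n}F\cdot\nabla^\alpha(g\xi)\di x=-\int_{\R^n}\xi\,g^\star\di\lambda.
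\end{equation}

\smallskip

\textit{Step~2: proof of~\eqref{eq:leibniz} and~\eqref{eq:NL}}.
Let $K(x,y)=(g(y)-g(x))\,\kappa(y-x)$, and note that $K(x,y)=K(y,x)$. Writing
$y=x+h$ and applying H\"older's inequality in~$x$, we see that
\begin{equation}\label{eq:kernel}
\int_{\R^n}\int_{\R^n}|F(x)|\,|K(x,y)|\di x\di y
\le\mu_{n,\alpha}\,[g]_{B^\alpha_{q,1}}\|F\|_{L^p}.
\end{equation}
The right-hand side therefore bounds the $L^1$ norm of
$F\cdot\nabla^\alpha g$ and, by symmetry, that of
\[
H(x)=\int_{\R^n}F(y)\cdot K(x,y)\di y.
\]
Since $\dvNL(g,F)=H-F\cdot\nabla^\alpha g$, this proves~\eqref{eq:NL}. Next,
the definition of $\nabla^\alpha$ gives
\[
\nabla^\alpha(g\xi)(x)=g(x)\nabla^\alpha\xi(x)+\int_{\R^n}\xi(y)K(x,y)\di y
\quad\text{for a.e.\ }x\in\R^n.
\]
We insert this in~\eqref{eq:test} and exchange the order of integration, as
allowed by~\eqref{eq:kernel}. By the symmetry of $K$, the result is
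\[
\int_{\R^n}gF\cdot\nabla^\alpha\xi\di x
=-\int_{\R^n}\xi\,g^\star\di\lambda-\int_{\R^n}\xi H\di x.
\]
As $\xi$ is arbitrary, $gF\in\DM^{\alpha,r}(\R^n)$ for every $r\in[1,p]$,
and~\eqref{eq:leibniz} holds.

\smallskip

\textit{Step~3: proof of~\eqref{eq:zero} and~\eqref{eq:ibp}}.
The same exchange of integrals shows that $H$ and $F\cdot\nabla^\alpha g$ have
equal integrals, so $\dvNL(g,F)$ has integral zero. By~\eqref{eq:def}
and~\eqref{eq:bump},
\[
\left|\int_{\R^n}\phi_{0,R}\di\dv^\alpha(gF)\right|
\le CR^{-\alpha}\|gF\|_{L^1}.
\]
Letting $R\to+\infty$, we get $\dv^\alpha(gF)(\R^n)=0$, which
completes~\eqref{eq:zero}. Evaluating~\eqref{eq:leibniz} on $\R^n$ now
gives~\eqref{eq:ibp}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Example for point (i) of
\texorpdfstring{Theorem~\ref{res:abs}}{Theorem 1.2}}

We use the same field as~\cite[Exam.~3.1]{CS}, where its divergence is taken
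from~\cite{CS19}. Here is a direct computation.

\begin{example}[A field with atomic divergence]
Let $V(x)=x\,|x|^{\alpha-n-1}$ and $N(x)=|x|^{1-n-\alpha}$. We have
$\kappa=-c\,\nabla N$ with $c=\frac{\mu_{n,\alpha}}{n+\alpha-1}$. Given
$\xi\in C_c^\infty(\R^n)$, we integrate $\Delta_h\xi(x)\,\kappa(h)$ by parts on
$\{\eps<|h|<R\}$. The boundary terms are $O(\eps^{1-\alpha}+R^{-\alpha})$, and
therefore $\nabla^\alpha\xi=c\,N*\nabla\xi$.

Since $n\ge2$, the convolution $N*|V|$ is finite away from the origin. It is
radial and homogeneous of degree $1-n$, hence locally integrable. The field
$N*V$ has the same homogeneity and commutes with orthogonal maps, so
\[
(N*V)(x)=c'\frac x{|x|^n},
\qquad
c'=\int_{\R^n}y_1\,|y|^{\alpha-n-1}\,|\mathrm e_1-y|^{1-n-\alpha}\di y.
\]
Here $c'>0$, because a point with $y_1>0$ is closer to $\mathrm e_1$ than its
reflection across $\{y_1=0\}$. By Fubini's Theorem and polar coordinates,
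\[
\int_{\R^n}V\cdot\nabla^\alpha\xi\di x
=cc'\int_{\R^n}\frac x{|x|^n}\cdot\nabla\xi\di x=-a\,\xi(0),
\qquad a=cc'n\omega_n>0.
\]
Thus $F=a^{-1}\big(V-V(\cdot-\mathrm e_1)\big)$ satisfies~\eqref{eq:def} with
$\dv^\alpha F=\delta_0-\delta_{\mathrm e_1}$. This field has two singularities
of order $n-\alpha$ and is $O(|x|^{\alpha-n-1})$ at infinity. Hence it lies in
$L^p(\R^n;\R^n)$ for every $p\in\left[1,\frac n{n-\alpha}\right)$, which proves
point~(i) of Theorem~\ref{res:abs}.
\end{example}

\subsection{The constant in the non-local estimate}

The last example serves only to justify Remark~\ref{rem:constant}.

\begin{example}[The factor $2$ in~\eqref{eq:NL} cannot be dropped]
\label{exa:constant}
Let $n=2$ and $p=1$, and take $g(x)=\max\{-1,\min\{x_1,1\}\}$, so that
$\|\Delta_hg\|_{L^\infty}=\min\{|h_1|,2\}$. The fields
$F_\eps=\rho_\eps\mathrm e_1$ have unit $L^1$ norm and lie in
$\DM^{\alpha,1}(\R^2)$, with
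$\dv^\alpha F_\eps=\mathrm e_1\cdot\nabla^\alpha\rho_\eps\,\Leb{2}$. For
$x\ne0$,
\[
\lim_{\eps\to0^+}\dvNL(g,F_\eps)(x)
=\mu_{2,\alpha}\,\frac{\min\{|x_1|,1\}\,|x_1|}{|x|^{3+\alpha}}.
\]
By~\eqref{eq:zero}, the $L^1$ norm of $\dvNL(g,F_\eps)$ is twice the integral
of its positive part. We apply Fatou's Lemma, pass to polar coordinates and use
the identity
$\int_0^\infty\min\{at,b\}\,t^{-1-\alpha}\di t
=\frac{a^\alpha b^{1-\alpha}}{\alpha(1-\alpha)}$, valid for $a,b>0$. This gives
\[
\liminf_{\eps\to0^+}
\frac{\|\dvNL(g,F_\eps)\|_{L^1}}
{\mu_{2,\alpha}\,[g]_{B^\alpha_{\infty,1}}\|F_\eps\|_{L^1}}
\ge2^\alpha\,
\frac{\int_0^{2\pi}|\cos\theta|^{1+\alpha}\di\theta}
{\int_0^{2\pi}|\cos\theta|^{\alpha}\di\theta}.
\]
The right-hand side tends to $\frac\pi2$ as $\alpha\to1^-$, so it exceeds $1$
for $\alpha$ close to~$1$.
\end{example}

\end{document}
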